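\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title{On the density theorem of Johnson and Wolfe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B20. Secondary 46E15, 47B38.}

\begin{abstract}
The density of the norm-attaining operators from $C(K)$ into $C(S)$, for compact Hausdorff spaces $K$ and $S$, is due to Johnson and Wolfe \cite{JW} for real scalars and to Garc\'ia, Maestre and Rodr\'iguez-Vidanes \cite{GMR} for complex scalars.
The two results were strengthened to the Bishop--Phelps--Bollob\'as property by Acosta et al.\ \cite{ABC} and by Dantas and del R\'io \cite{DR}, respectively.
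Both complex proofs correct the phases of a family of measures, using polar decompositions and the semicontinuity of weighted total variation.
We give a short proof that uses no measures, no unimodular approximation and no division into cases.
It keeps the iterative scheme of these papers, but lets the almost norming function move at every step, so that a truncation and the parallelogram law take the place of phase correction.
The argument is the same for both scalar fields, and it yields the Bishop--Phelps--Bollob\'as property with no further work.
\end{abstract}

\maketitle

\section{Auxiliary lemmas}

Throughout, $K$ and $S$ are nonempty compact Hausdorff spaces, the scalars are real or complex, and $B_X$ is the closed unit ball of a Banach space $X$.

The first lemma concerns two functions $f$ and $g$.
We move $f$ onto $g$ where the two are close, and let a rank-one operator supply $g$ on the rest of $K$.
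A functional that almost attains its norm at both $f$ and $g$, with the same phase, hardly notices the change.

\begin{lemma}\label{contraction}
Let $0<\delta<1$ and $f,g\in B_{C(K)}$ with $\|f\|=1$.
There are $h\in C(K)$ and a linear operator $R:C(K)\to C(K)$ with
$$
\|h\|=1,\qquad \|h-f\|\leq 2\delta,\qquad \|R\|\leq 1,\qquad Rh=g,
$$
such that $\|\varphi\circ R-\varphi\|\leq 17\delta$ for every $\varphi\in B_{C(K)^*}$ with $|\varphi(f+g)|\geq 2-2\delta^3$.
\end{lemma}

\begin{proof}
Consider the continuous functions
$$
k:=f+\frac{\delta}{\max\{\delta,|g-f|\}}\,(g-f)
\qquad\text{and}\qquad
w:=\min\left\{1,\frac{|g-f|^2}{\delta^2}\right\}.
$$
Each value $k(t)$ lies on the segment from $f(t)$ to $g(t)$, and $\|k-f\|\leq\delta$.
Hence $c:=\|k\|$ lies in $[1-\delta,1]$, and the norm-one function $h:=k/c$ satisfies $\|h-f\|\leq(1-c)+\delta\leq 2\delta$.
Take $\lambda\in C(K)^*$ with $\|\lambda\|=\lambda(h)=1$ and define
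$$
Rx:=(1-w)\,c\,x+w\,\lambda(x)\,g\qquad (x\in C(K)).
$$
Since $0\leq w\leq 1$, we have $\|R\|\leq 1$.
Since $k=g$ wherever $w<1$, we have $Rh=(1-w)k+wg=g$.

Now let $x\in B_{C(K)}$.
From $Rx-x=(1-w)(c-1)x+w(\lambda(x)g-x)$ we get the pointwise bound
\begin{equation}\label{pointwise}
|Rx-x|\leq\delta+\frac{2}{\delta^2}\,|f-g|^2.
\end{equation}
By the parallelogram law, $|f-g|^2\leq 4-|f+g|^2\leq 4(2-|f+g|)$.
So, with $A:=8/\delta^2$,
$$
|Rx-x|+A|f+g|\leq\delta+2A\qquad\text{on }K.
$$
Thus $\omega(Rx-x)+A(f+g)$ has norm at most $\delta+2A$ for every scalar $\omega$ of modulus one.
Applying $\varphi$, and choosing $\omega$ so that the moduli of the two terms add, we obtain
$$
|\varphi(Rx-x)|\leq\delta+A\bigl(2-|\varphi(f+g)|\bigr)\leq\delta+2A\delta^3=17\delta,
$$
as required.
\end{proof}

The second lemma improves an almost norming pair by changing the operator on an open subset of $S$.
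The strategy of iterating such a step goes back to \cite{JW}, and formula \eqref{perturbation} is modelled on Case~2 of the proof of \cite[Lemma~1.3]{GMR}.
Here $R$ replaces the multiplication operator used there, and the factor $1/m$ makes Case~1 unnecessary.

\begin{lemma}\label{step}
Let $0<\delta<1$, and suppose that $T\in L(C(K),C(S))$ and $f\in C(K)$ satisfy
$$
\|T\|\leq 1,\qquad \|f\|=1,\qquad \|Tf\|>1-\delta^3.
$$
There are $T'\in L(C(K),C(S))$ and $h\in C(K)$ with $\|T'-T\|\leq 18\delta$ and $\|h-f\|\leq 2\delta$ such that
$$
\|T'\|\leq 1,\qquad \|h\|=1,\qquad \|T'h\|>1-(\delta/2)^3.
$$
\end{lemma}

\begin{proof}
For $s\in S$, write $T_s$ for the functional $x\mapsto(Tx)(s)$, so that $\|T\|=\sup_{s\in S}\|T_s\|$.
Put
$$
U:=\{s\in S:|T_s(f)|>1-\delta^3\}
\qquad\text{and}\qquad
m:=\sup_{s\in U}\|T_s\|.
$$
The set $U$ is open and nonempty, and $1-\delta^3<m\leq 1$.
By the definition of $m$, there are $s_0\in U$ and $g\in B_{C(K)}$ with
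\begin{equation}\label{choice}
|T_{s_0}(g)|>\max\bigl\{1-\delta^3,\ \bigl(1-(\delta/2)^3\bigr)m\bigr\}.
\end{equation}
Multiplying $g$ by a scalar of modulus one, we may assume that $|T_{s_0}(f+g)|=|T_{s_0}(f)|+|T_{s_0}(g)|$.
Then $s_0$ belongs to the open set
$$
V:=\{s\in U:|T_s(f+g)|>2-2\delta^3\}.
$$
Urysohn's lemma gives a continuous $\psi:S\to[0,1]$ that equals $1$ at $s_0$ and vanishes outside $V$.
Take $h$ and $R$ from Lemma~\ref{contraction}, so that $\|h\|=1$ and $\|h-f\|\leq2\delta$, and define
\begin{equation}\label{perturbation}
T'x:=(1-\psi)\,Tx+\frac{\psi}{m}\,T(Rx)\qquad(x\in C(K)).
\end{equation}

If $s\notin V$, then $T'_s=T_s$.
If $s\in V$, then $\|T_s\circ R\|\leq m$, so $T'_s$ is a convex combination of two functionals of norm at most one.
For such $s$, Lemma~\ref{contraction} with $\varphi=T_s$ also gives
$$
\|T'_s-T_s\|\leq\Bigl(\frac1m-1\Bigr)\|T_s\circ R\|+\|T_s\circ R-T_s\|\leq(1-m)+17\delta\leq 18\delta.
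$$
Therefore $\|T'\|\leq 1$ and $\|T'-T\|\leq 18\delta$.
Finally, $(T'h)(s_0)=T_{s_0}(g)/m$ because $Rh=g$, and \eqref{choice} yields $\|T'h\|>1-(\delta/2)^3$.
\end{proof}

\section*{Main result}

\begin{theorem}\label{main}
For all compact Hausdorff spaces $K$ and $S$, and for complex as well as real scalars, the set $NA(C(K),C(S))$ of norm-attaining operators satisfies
$$
\overline{NA(C(K),C(S))}=L(C(K),C(S)).
$$
More precisely, let $0<\delta<1$, and let $T\in L(C(K),C(S))$ and $f\in C(K)$ satisfy $\|T\|=\|f\|=1$ and $\|Tf\|>1-\delta^3$.
Then there are $T_\infty\in L(C(K),C(S))$ and $f_\infty\in C(K)$ with
$$
\|T_\infty f_\infty\|=\|T_\infty\|=\|f_\infty\|=1,\qquad
\|T_\infty-T\|\leq 36\delta,\qquad
\|f_\infty-f\|\leq 4\delta.
$$
\end{theorem}

\begin{proof}
Put $\delta_n:=2^{-n}\delta$.
Starting from $T_0:=T$ and $f_0:=f$, repeated use of Lemma~\ref{step} gives operators $T_n$ with $\|T_n\|\leq 1$ and functions $f_n$ with $\|f_n\|=1$ such that, for all $n\geq0$,
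$$
\|T_nf_n\|>1-\delta_n^3,\qquad
\|T_{n+1}-T_n\|\leq 18\delta_n,\qquad
\|f_{n+1}-f_n\|\leq 2\delta_n.
$$
Since $\sum_{n\geq0}\delta_n=2\delta$, both sequences converge in norm, and their limits satisfy $\|T_\infty-T\|\leq 36\delta$ and $\|f_\infty-f\|\leq 4\delta$.
Moreover, $\|f_\infty\|=1$ and
$$
1\geq\|T_\infty\|\geq\|T_\infty f_\infty\|=\lim_n\|T_nf_n\|=1.
$$
This proves the quantitative statement.

An operator of norm one admits a suitable $f$ for every $\delta\in(0,1)$, so it is a limit of norm-attaining operators.
By scaling, the same holds for every nonzero operator, and the zero operator attains its norm.
\end{proof}

\begin{remark}
Lemma~\ref{contraction} has several antecedents, none of which is needed above.
Cutting away a part of $K$ of small mass while slightly moving the function occurs as a preliminary step in \cite{ABC} and \cite[Lemma~3.2]{DR}.
Composition with a contraction that carries one given vector to another is used in \cite{CDK}, where the contraction is close to the identity in norm.

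The phase correction of \cite{GMR} corresponds to the special case $|f|\equiv1$.
In that case one may take $h=f$ and $Rx=g\overline{f}x$ in Lemma~\ref{contraction}, since $|Rx-x|\leq|f-g|\leq 2$ for $x\in B_{C(K)}$, and this implies \eqref{pointwise}.
The iteration then gives $f_\infty=f$.
By a theorem of Phelps \cite{Ph}, the unit ball of complex $C(K)$ is the closed convex hull of its unimodular functions, so for complex scalars one can always start from such an $f$.
This recovers the additional fact, contained in the proof in \cite{GMR}, that the approximating operators may be chosen to attain their norms at unimodular functions.
\end{remark}

\end{document}
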